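\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dtv}{d_{TV}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\CNBW}{\mathrm{CNBW}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[The Poisson threshold]{The threshold for Poisson approximation in random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a random $d$-regular graph on $n$ vertices, with $d\ge3$ fixed, drawn from the uniform, pairing or permutation model. Its numbers of cycles of lengths up to $r$ are known to be close in total variation to independent Poisson variables for $r$ up to about $\frac23\log_{d-1}n$. We find where this approximation ends. The counts are asymptotically independent if and only if $r(d-1)^r=o(n^2)$, and they are then asymptotically Poisson. We also compute their distance from the classical Poisson limit, up to $o(1)$, for every $r$. For primitive closed geodesics, whose numbers determine the traces of powers of the adjacency matrix, no multiple of $\log n$ is a threshold: Poisson approximation holds in total variation up to length $(\log n)^{1.1}$. The main step is a bound on the characteristic function of these counts on a random cube of switchings.
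\end{abstract}

\maketitle

\section{Introduction}

We determine how long the cycles of a sparse random regular graph can be before their numbers stop behaving like independent Poisson variables. The degree $d\ge3$ is fixed, the number $n$ of vertices tends to infinity, and $q=d-1$.

We treat three models. In the \emph{pairing model}, each vertex carries $d$ half-edges, and these are matched uniformly at random. Conditioning on the absence of loops and multiple edges gives the \emph{uniform model}. In the \emph{permutation model}, $d$ is even and each vertex is joined to its images under $d/2$ independent uniform permutations.

Two kinds of closed walks will be counted. Let $C_k$ be the number of simple cycles of length $k$. A \emph{geodesic} is a cyclically non-backtracking closed walk that is not a repetition of a shorter one, taken up to rotation and reversal. Let $P_k$ be the number of geodesics of length $k$. Knowing $P_1,\dots,P_r$ amounts to knowing the first $r$ moments of the spectrum of the graph.

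For bounded $k$ the two counts agree with high probability, and they converge jointly to independent Poisson variables $Y_k$; see \cite{Bol,Wor,DJPP}. The means $\lambda_k=\E Y_k$ are given by
\[
2k\lambda_k=\begin{cases}q^k&\text{in the pairing model},\\
q^k+1&\text{in the permutation model, for odd $k$},\\
q^k+q&\text{in the permutation model, for even $k$}.\end{cases}
\]
The uniform model has the same means as the pairing model, except that $\lambda_1=\lambda_2=0$. Dumitriu, Johnson, Pal and Paquette \cite{DJPP} let the length grow with $n$, and passed from cycles to geodesics to eigenvalues. We argue in the opposite direction. The paper has three parts.

\bigskip
\noindent(i) Section~\ref{sec:geo}: \textbf{Joint distribution of geodesics beyond the logarithmic scale.}
In \cite{DJPP}, the first $r$ counts of cyclically non-backtracking walks are approximated in total variation with error $O(q^{2r}/n)$. This is useful up to $r\approx\frac12\log_qn$. In Theorem~\ref{thm:geo} we prove that
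\[
\dtv\big((P_1,\dots,P_r),(Y_1,\dots,Y_r)\big)\le n^{-c}\qquad\text{for } r\le(\log n)^{1.1}.
\]
At the top of this range each $P_k$ exceeds every power of $n$, and the approximation is still accurate at the level of individual integers. The analogous theorem for a single permutation, valid for $r=o(n)$, is due to Arratia and Tavar\'e \cite{AT}.

Earlier results at such lengths concern coarser scales. Dozier and Sapir \cite{DS} compare the numbers of simple and non-simple loops to first order. Bordenave and Zhu \cite{BZ} prove a central limit theorem for the trace of one high power in a directed model. The eigenvalues of random regular graphs are by now very well understood \cite{HMY,HHW,OAI}; see also \cite{Lee}. To identify $P_k$, however, one must know a linear eigenvalue statistic to within about $q^{-k/2}$.

Section~\ref{sec:geo} proves the approximation after a slight smoothing. We estimate joint moments for three coupled graphs by the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV}. These moments are then used in Barbour's generator version of Stein's method \cite{Bar}. Switchings were first combined with Stein's method by Johnson \cite{Joh}.

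\bigskip
\noindent(ii) Section~\ref{sec:smooth}: \textbf{Smoothness of the joint law down to the integers.}
Theorem~\ref{thm:smooth} says that the smoothing changes the law very little. This is the central difficulty, because a single switching changes all the long counts by large amounts. We restrict the counts to a random cube of switchings, where they become polynomials, and bound their joint characteristic function at all high frequencies. The key observation is that a few evenly spaced switches on a typical cycle lie on no other geodesic of comparable length. One derivative in each of these switches therefore isolates that cycle.

Upgrading a weak approximation through smoothness is a known strategy; see \cite{RR}. The combination of decoupling, hypercontractivity and a Taylor expansion comes from the local limit theorems for subgraph counts of Berkowitz \cite{Ber} and of Sah and Sawhney \cite{SS}. Those papers count a fixed subgraph in a dense binomial graph. Here the graph has bounded degree, and both the number of statistics and their degrees grow with $n$.

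\bigskip
\noindent(iii) Section~\ref{sec:cycles}: \textbf{The sharp threshold for cycles.}
McKay, Wormald and Wysocka \cite{MWW} proved Poisson approximation for the cycle counts up to length $r$ when $q^{2r-1}=o(n)$. Beyond that point cycles begin to share edges, and they speculated that the approximation fails. For the permutation model see \cite{DJPP,JP}. Johnson \cite{Joh} showed that it persists while $\sqrt r\,q^{3r/2-1}=o(n)$, which to our knowledge is the best previous range. These results allow $d$ to grow, which ours do not.

Theorem~\ref{thm:cycles} settles the question for fixed $d$. Uniformly in $r$,
\[
\dtv\big((C_1,\dots,C_r),(Y_1,\dots,Y_r)\big)=\erf\bigg(\frac{\sqrt{(d-2)\,r^3q^{r+1}}}{8dn}\bigg)+o(1),
\]
where $\erf(x)=\frac2{\sqrt\pi}\int_0^xe^{-y^2}dy$. This first breakdown comes from a drift of the means. Once the means are corrected, Poisson approximation holds if and only if $rq^r=o(n^2)$. The threshold is thus three times the length reached before. It lies within $O(\log\log n)$ of the Moore bound $2\log_qn$ on the girth.

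Past the threshold, independence itself fails, because the fluctuations of the long cycles are governed by the shortest ones. This mechanism is not new. Garmo \cite{Gar} found that the number of cycles of one long length, suitably normalized, converges to a weighted sum of Poisson variables. What we add is that nothing else obstructs the joint approximation in total variation.

\section{A switching set-up}\label{sec:setup}

Write $L=\log n$ and $\sigma_k=q^{k/2}$. Implied constants, and the positive constant $c$, depend only on $d$ and may change from line to line. We take $n$ to be large. We work in the pairing and permutation models, and reach the uniform model by conditioning.

The half-edges are the elements $(v,i)$ of $[n]\times[d]$, where $v$ is the vertex and $i$ the \emph{label}. The graph $G$ is given by a random perfect matching $M$ of the half-edges. In the pairing model $M$ is uniform. In the permutation model it is uniform among the matchings that pair label $2i-1$ with label $2i$ for every $i$.

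The \emph{excess} of a graph is its number of edges minus its number of vertices. A \emph{core} is a connected graph of minimum degree at least two. The \emph{support} of a geodesic is the core that it covers, and this has excess zero only when the geodesic is a cycle. Let $a\ne b$ be half-edges at vertices of a subgraph $H$, neither of them used by $H$. An \emph{ear} from $a$ to $b$ is a path that starts with $a$, ends with $b$, and has distinct inner vertices outside $H$. The following counts are proved in the Appendix.

\begin{lemma}\label{lem:counts}
Let $k,m\le L^2$. Then $\E C_k=\lambda_k(1+O(k^2/n))$, and the following hold.
\begin{enumerate}
\item[(a)] For $i=1,2$, the expected number of geodesics of length $k$ whose support has excess at least $i$ is at most $L^{O(1)}q^k/n^i$.
\item[(b)] For every $i\ge1$, the expected number of cores in $G$ with $k$ edges and excess $i$ is at most $q^k(L^{O(1)}/n)^i$.
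\item[(c)] Condition on $G$ containing a given $H$ with $O(L^2)$ edges. Let $Z$ be the number of ears of length $m$ from $a$ to $b$, and let $z=q^{m-1}/(dn)$. Then $\E Z=z(1+O(L^4/n+q^{-m}))$. If $z\ge1$, then $\E(Z-z)^2\le O(z)+L^{O(1)}z^2/n$.
\end{enumerate}
\end{lemma}

Let $\Pi$ be a second matching of the half-edges, independent of $M$. In the pairing model it is a uniform perfect matching. In the permutation model it consists of independent uniform maximum matchings of the $d$ label classes. The pairs of $\Pi$ are called \emph{switches}.

Given a set $x$ of switches, which we say are \emph{on}, let $\pi_x$ be the product of the corresponding transpositions. Let $G_x$ be the graph with the same edges as $G$, but with each half-edge $a$ reattached to the vertex of $\pi_x(a)$. This is the graph of the matching $\pi_xM\pi_x$. For fixed $\Pi$ and $x$,
\begin{equation}\label{eq:inv}
\pi_xM\pi_x\text{ has the same law as }M.
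\end{equation}

Let $\widehat G$ be the graph on $[n]$ with edge set $M\cup\Pi$. A geodesic of $G_x$ \emph{lifts} to a geodesic of $\widehat G$, obtained by inserting a $\Pi$-edge at every reattached half-edge. The lift has the same sequence of $M$-edges, and never has three consecutive $\Pi$-edges.

Now fix $t\in[0,1]$. Let $G'$ be obtained from $G$ by sampling $\Pi$ and turning each switch on independently with probability $t$. Let $G''$ be obtained from $G$ in the same way, using an independent matching and independent choices. Put $\alpha_k=1-(1-t)^{2k}$. Given $Y=(Y_k)$, let all the variables $Y_k'$ and $Y_k''$ be independent, each distributed as the sum of independent $\mathrm{Bin}(Y_k,1-\alpha_k)$ and $\mathrm{Poi}(\alpha_k\lambda_k)$ variables.

\begin{lemma}\label{lem:three}
For fixed $t$ and $s$, the vector $(P_k(G),P_k(G'),P_k(G''))_{k\le s}$ converges in law, and with all joint moments, to $(Y_k,Y_k',Y_k'')_{k\le s}$.
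\end{lemma}

\begin{proof}
Consider the union of $M$ and the two switch matchings $\Pi'$ and $\Pi''$. A fixed graph of excess $i$ has $O(n^{-i})$ copies in it on average. So, with high probability, its cycles of length at most $3s$ are chordless and pairwise at distance at least two, and every relevant geodesic lifts to one of them. They also avoid the $O(1)$ half-edges that lie in no switch.

Classify these cycles by the labels along them and by the matching that each edge belongs to. In the joint factorial moments of the class sizes, only vertex-disjoint tuples contribute in the limit. The class sizes are therefore asymptotically independent and Poisson, as in \cite{Bol,DJPP}.

Whether a cycle is the lift of a geodesic of $G'$ or $G''$ is decided by its class and by the switches at its vertices. These decisions are independent for different cycles. A $k$-cycle of $G$ survives in $G'$ exactly when its $2k$ switches are off, and it survives in $G''$ independently. The lifts of all other geodesics of $G'$ use $\Pi'$ and not $\Pi''$, and the reverse holds for $G''$. By Poisson thinning, the numbers of these new geodesics are asymptotically Poisson and independent of each other and of the rest. Their means are $\alpha_k\lambda_k$ by \eqref{eq:inv}.

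Finally, a union of geodesics has nonnegative excess. Hence every moment of $P_k$ is bounded in $n$, and the moments converge.
\end{proof}

\section{Poisson approximation for geodesics}\label{sec:geo}

In this section $r=\lfloor L^{1.1}\rfloor$, $P=(P_1,\dots,P_r)$ and $Y=(Y_1,\dots,Y_r)$.

\begin{thm}\label{thm:geo}
In each of the three models, $\dtv(P,Y)\le n^{-c}$ for all large $n$.
\end{thm}

We do not know the true range of $r$. It cannot exceed $O(\sqrt{n\log n})$, since there are $e^{O(n\log n)}$ graphs and every atom of $Y$ has mass at most $e^{-cr^2}$.

Let $A$ be the adjacency matrix of $G$, with loops counted twice. The eigenvalues of $A/\sqrt q$ lie in $[-\omega,\omega]$, where $\omega=d/\sqrt q$ is the trivial eigenvalue. With $T_k$ the Chebyshev polynomials of the first kind, define
\[
\Gamma_k(x)=2T_k(x/2)+(d-2)\sigma_k^{-1}\one_{k\text{ even}},\qquad k\ge1.
\]
The number of cyclically non-backtracking closed walks of length $k$ is $\CNBW_k=\sum_{j|k}2jP_j$. Every $d$-regular multigraph satisfies $\tr\Gamma_k(A/\sqrt q)=\CNBW_k/\sigma_k$; see \cite[Section~5]{DJPP}. For a polynomial $f=c_0+\sum_{k\ge1}c_k\Gamma_k$ we thus have
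\begin{equation}\label{eq:trace}
\Lambda f(G):=\tr f(A/\sqrt q)-nc_0=\sum_{k\ge1}\frac{c_k}{\sigma_k}\sum_{j|k}2jP_j .
\end{equation}
Write $\Lambda f(\infty)$ for the right side with each $P_j$ replaced by $Y_j$. Theorem~\ref{thm:geo} can now be restated as a coupling of linear eigenvalue statistics.

\begin{cor}
One can couple $G$ and $Y$ so that, with probability at least $1-n^{-c}$, the equality $\Lambda f(G)=\Lambda f(\infty)$ holds for every polynomial $f$ of degree at most $(\log n)^{1.1}$.
\end{cor}

\subsection{Moments of linear statistics}
The next lemma applies the method of \cite{CGTV} to products of traces.

\begin{lemma}\label{lem:poly}
There is a constant $a=a(d)$ with the following property. Let $f_1,\dots,f_m$ be polynomials of degree at most $s$, bounded by $1$ on $[-\omega,\omega]$. Let $G_1,\dots,G_m\in\{G,G',G''\}$, and put $\varphi(n)=\E\prod_i\Lambda f_i(G_i)$. Let $\varphi(\infty)$ be its limit, given by Lemma~\ref{lem:three}. Then for all $t\in[0,1]$ and $n\ge(2ms)^a$,
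\[
|\varphi(\infty)|+n|\varphi(n)-\varphi(\infty)|\le(2ms)^{am}.
\]
\end{lemma}

\begin{proof}
Restrict $n$ to one parity class. By \eqref{eq:trace}, $\varphi(n)$ is a linear combination of expected numbers of tuples of closed walks. For each tuple, record its $M$-edges, the switches containing their half-edges, and the states of those switches. For odd $n$, regard a maximum matching of $n$ points as a perfect matching of $n+1$ points. The record has $O(ms)$ edges.

Group the tuples according to their records, up to renaming vertices. A record with $v$ vertices can be placed in $n(n-1)\cdots(n-v+1)$ ways. Its probability is a factor depending on $t$, times a product over $O(1)$ independent matchings. Each matching contributes either $1/(n(n-1)\cdots)$ or $1/((n'-1)(n'-3)\cdots)$ with $n'\in\{dn,n,n+1\}$, and there are $O(ms)$ factors in each. Taking a common denominator gives, for some $Q=O(ms)$ with $Q\ge20$ and all $n\ge Q^3$,
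\[
\varphi(n)=\frac{g(1/n)}{g_0(1/n)},\qquad g_0(x)=\prod_{i\le Q}(1-a_ix),\quad|a_i|\le Q.
\]
Here $g$ is a Laurent polynomial of degree at most $Q-m$. Since $\varphi$ has a finite limit, $g$ is a polynomial. Also $|g_0(1/n)-1|\le2Q^2/n\le1/2$.

By Lemma~\ref{lem:three}, the constant $c_0$ of $f_i$ is the limit of $n^{-1}\E\tr f_i(A/\sqrt q)$. Hence $|\Lambda f_i|\le2n$. The polynomial $\psi(x)=x^mg(x)$ therefore satisfies $|\psi(1/n)|\le2^{m+1}$ for $n\ge n_0$, where $n_0\in\{Q^3,Q^3+1\}$ has the right parity.

On $[0,1/n_0]$, Markov's inequality for polynomials gives $\norm{\psi'}_\infty\le2Q^2n_0\norm\psi_\infty$. Every point of this interval is within $2/n_0^2$ of one of the points $1/n$, so $\norm\psi_\infty\le2^{m+2}$. Repeating Markov's inequality gives $\norm{\psi^{(j)}}_\infty\le2^{m+2}(2Q^2n_0)^j$. By Taylor's theorem, $|g(0)|\le\norm{\psi^{(m)}}_\infty$ and $|g(x)-g(0)|\le x\norm{\psi^{(m+1)}}_\infty$. The lemma follows.
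\end{proof}

Call $G$ \emph{good} if, after one copy of $\omega$ is removed, all eigenvalues of $A/\sqrt q$ have absolute value at most $2+L^{-4}$. Let $\bar P_k(G)$ equal $P_k(G)$ if $G$ is good, and $\lfloor\lambda_k\rfloor$ otherwise.

\begin{prop}\label{prop:moments}
\begin{enumerate}
\item[(a)] With probability at least $1-L^{O(1)}/n$, the graph $G$ is good and $|P_k-\lambda_k|\le L^{O(1)}\sigma_k$ for all $k\le r$.
\item[(b)] Consider the variables $(\bar P_k(H)-\lambda_k)/\sigma_k$ for $k\le r$ and $H\in\{G,G',G''\}$. Their joint moments of order at most four differ by $O(n^{-1/3})$ from the corresponding moments for $(Y,Y',Y'')$, uniformly in $t$.
\end{enumerate}
\end{prop}

\begin{proof}
Call a quantity negligible if it is $O(e^{-L^2/2})$. Suppose that a polynomial $g$ has degree $L^{O(1)}$ and is $O(e^{-L^2})$ on $[-2,2]$. By Chebyshev orthogonality, all its coefficients $c_k$, including $c_0$, are $O(e^{-L^2})$. Since $\Gamma_k(\omega)=\sigma_k+O(1)$, we have $\norm{\Lambda\Gamma_k(\infty)-\Gamma_k(\omega)}_4=O(k^2)$. Therefore
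\begin{equation}\label{eq:negl}
\norm{\Lambda g(\infty)-g(\omega)}_4\text{ is negligible.}
\end{equation}

For $i=0,1$, choose a polynomial $\chi_i$ of degree $O(L^{10})$ that maps $[-\omega,\omega]$ into $[0,1]$ and satisfies
\[
\chi_i(x)\ge1-e^{-L^2}\ \text{ for }|x|\le2+iL^{-4},\qquad \chi_i(x)\le e^{-L^2}\ \text{ for }2+(i+1)L^{-4}\le|x|\le\omega.
\]
By Hoeffding's inequality, a Bernstein polynomial of an indicator will do.

Apply Lemma~\ref{lem:poly} and \eqref{eq:negl} to $g=1-\chi_0$. They give $\E\tr g(A/\sqrt q)-g(\omega)\le L^{O(1)}/n$. Since $g\ge0$ on the spectrum, $G$ is good with probability $1-L^{O(1)}/n$. This is Friedman's theorem \cite{Fri}, proved as in \cite{CGTV}.

Next write $\Gamma_k=f_k+g_k$ with $f_k=\chi_1\Gamma_k$, for $k\le r$. We have $\Gamma_k=O(1)$ for $|x|\le2+2L^{-4}$, and $\Gamma_k=O(\sigma_k)$ on $[-\omega,\omega]$. Hence $f_k=O(1)$ on $[-\omega,\omega]$. If $G$ is good, then $\Lambda g_k(G)-g_k(\omega)$ is negligible, and \eqref{eq:negl} says the same of the limit. M\"obius inversion gives
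\[
\frac{P_k}{\sigma_k}=\frac1{2k}\sum_{j|k}\mu(k/j)\frac{\sigma_j}{\sigma_k}\Lambda\Gamma_j(G).
\]
So there are constants $\gamma_k$, and polynomials $F_k$ of degree $O(L^{10})$ that are $O(1)$ on $[-\omega,\omega]$, such that $\xi_k=\Lambda F_k+\gamma_k$ has two properties. For good $G$, the difference $\xi_k(G)-(P_k-\lambda_k)/\sigma_k$ is negligible. In the limit, $\norm{\xi_k(\infty)-(Y_k-\lambda_k)/\sigma_k}_4$ is negligible. Taking expectations in the second property and using Lemma~\ref{lem:poly} shows that $|\gamma_k|\le L^{O(1)}$.

Lemma~\ref{lem:poly} with $m=2\lceil L\rceil$ now gives $\norm{\xi_k(G)}_m\le L^{O(1)}$, and (a) follows from Markov's inequality. The same lemma shows that the joint moments of order at most four of the $\xi_k$, on the three graphs, are within $L^{O(1)}/n$ of their limits. We always have $|\bar P_k-\lambda_k|/\sigma_k\le|\xi_k|+1$. By Cauchy--Schwarz, the event that one of the three graphs is not good contributes at most $L^{O(1)}n^{-1/2}$ to any of the moments. This proves (b).
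\end{proof}

\subsection{Stein's method after smoothing}
Let $u_k=\lceil\sigma_kn^{-1/100}\rceil$. Let $U$ be a vector with independent coordinates, independent of everything else, in which $U_k$ is a sum of three independent uniform variables on $\{0,\dots,u_k-1\}$. Shifting $U_k$ by one costs at most $n^{1/100}/\sigma_k$ in total variation, and $0\le U_k\le3\sigma_kn^{-1/100}$.

\begin{prop}\label{prop:stein}
We have $\dtv(P+U,Y)\le n^{-c}$.
\end{prop}

\begin{proof}
Since $\dtv(Y_k,Y_k+1)=O(\lambda_k^{-1/2})$, we have $\dtv(Y+U,Y)\le n^{-c}$. Put $X=\bar P(G)$. By Proposition~\ref{prop:moments}(a), it suffices to bound $\E\psi(X)-\E\psi(Y)$ for $\psi(x)=\P[x+U\in E]$, where $E\subseteq\ZZ_+^r$ is arbitrary.

Take $t=n^{-1/12}$, so that $t\le\alpha_k\le2rt$. Let $\nabla_kg(x)=g(x+e_k)-g(x)$, and consider the immigration-death generator
\[
\mathcal Ag(x)=\sum_k\alpha_k\Big(\lambda_k\nabla_kg(x)+x_k\big(g(x-e_k)-g(x)\big)\Big).
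\]
Its semigroup $S_\tau$ has the law of $Y$ as its stationary distribution and satisfies $\nabla_kS_\tau=e^{-\alpha_k\tau}S_\tau\nabla_k$. The function $g=-\int_0^\infty(S_\tau\psi-\E\psi(Y))\,d\tau$ solves $\mathcal Ag=\psi-\E\psi(Y)$. Each of up to three differences of $\psi$ can be moved onto its own uniform summand of $U$, where it yields a factor $2/u_k$. Therefore
\[
|\nabla_{k_1}\cdots\nabla_{k_j}g|\le\frac{\Theta}{\sigma_{k_1}\cdots\sigma_{k_j}}\quad(j=1,2,3),\qquad\Theta=\frac{8n^{3/100}}t.
\]

Let $z=\bar P(G')-X$ and $\zeta_k=z_k/\sigma_k$. Telescoping in two coordinates at a time gives
\[
g(X+z)-g(X)=\sum_k\big(g(X+z_ke_k)-g(X)\big)+\sum_{k<l}z_kz_l\nabla_k\nabla_lg(X)+O\Big(\Theta\norm\zeta_1\sum_{k<l}|\zeta_k\zeta_l|\Big).
\]
Put $g_k^\pm=g(X\pm e_k)-g(X)$. If $X_k=0$, define $g(X-e_k)$ by quadratic extrapolation in direction $k$. Quadratic interpolation at $-1,0,1$ gives
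\[
g(X+z_ke_k)-g(X)=z_k\frac{g_k^+-g_k^-}2+z_k^2\frac{g_k^++g_k^-}2+O\big(\Theta|\zeta_k|(\zeta_k^2-\sigma_k^{-2})\big).
\]
The two coefficients are $O(\Theta/\sigma_k)$ and $O(\Theta/\sigma_k^2)$.

We first compute with $(Y,Y')$ in place of $(X,X+z)$. In that case
\begin{align*}
\E[z_k\mid Y]&=\alpha_k(\lambda_k-Y_k),\\
\E[z_kz_l\mid Y]-\one_{k=l}\,\alpha_k(\lambda_k+Y_k)&=\alpha_k\alpha_l(\lambda_k-Y_k)(\lambda_l-Y_l)-\one_{k=l}\,\alpha_k^2Y_k .
\end{align*}
Moreover, the $z_k$ are independent, and each is a difference of two independent $\mathrm{Poi}(\alpha_k\lambda_k)$ variables. In particular $\E z_k^2(z_k^2-1)=3(\E z_k^2)^2$.

Given $M$, the graphs $G'$ and $G''$ are independent and identically distributed. The square of a conditional expectation given $M$ is thus the conditional expectation of a product over these two graphs. Proposition~\ref{prop:moments}(b), whose error is $O(t^4)$, therefore transfers the computation above to the graph:
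\begin{gather*}
\big\lVert\E[z_k\mid M]-\alpha_k(\lambda_k-X_k)\big\rVert_2=O(t^2\sigma_k),\\
\big\lVert\E[z_kz_l\mid M]-\one_{k=l}\,\alpha_k(\lambda_k+X_k)\big\rVert_2=O(r^2t^2\sigma_k\sigma_l),\\
\E\zeta_k^2=O(rt),\qquad\E\zeta_k^2(\zeta_k^2-\sigma_k^{-2})=O(r^2t^2),\qquad\E\zeta_k^2\zeta_l^2=O(r^2t^2)\quad(k\ne l).
\end{gather*}
By the last line, Cauchy--Schwarz and the integrality of $z_k$, both kinds of remainder have expectation at most $L^{O(1)}\Theta t^{3/2}$. By the first two lines, the other terms have total expectation $\E\mathcal Ag(X)+O(L^{O(1)}\Theta t^2)$. Since $X+z$ and $X$ have the same law,
\[
|\E\psi(X)-\E\psi(Y)|=|\E\mathcal Ag(X)|\le L^{O(1)}\Theta t^{3/2}=L^{O(1)}n^{3/100-1/24}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geo}]
Theorem~\ref{thm:smooth} below applies to $P$, by Proposition~\ref{prop:moments}(a). It gives $\dtv(P,P+U)\le n^{-c}$. With Proposition~\ref{prop:stein}, this proves the theorem in the pairing and permutation models. For the uniform model, condition both vectors in the pairing model on their first two coordinates being zero. This event has probability bounded below.
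\end{proof}

\section{Smoothness of the joint law}\label{sec:smooth}

In this section $r\le L^{1.1}$, and we use the parameters
\[
\ell=\Big\lfloor\frac L{16\log2d}\Big\rfloor,\qquad D=\Big\lceil\frac{4L^{1.1}}\ell\Big\rceil,\qquad p=4^D,\qquad K=e^{L^{0.7}},\qquad B=e^{L^{0.85}}.
\]
Since $D$ has order $L^{0.1}$, they satisfy
\begin{equation}\label{eq:hier}
L=p^{o(1)},\qquad p^D=K^{o(1)},\qquad K^D=B^{o(1)},\qquad B=(n^{1/D})^{o(1)}.
\end{equation}
We use these relations freely. Call a length $k\le r$ \emph{large} if $q^k\ge n^{1/200}$. For large $k$ put $w=k/D$. Then $1\le w\le\ell/4$, and $q^w$ exceeds every fixed power of $B$.

\begin{thm}\label{thm:smooth}
Let $X=(X_1,\dots,X_r)$. Assume either that $X_l=P_l$ for all $l$, or that each $X_l-C_l$ is an affine function of $(C_j)_{j<l-\ell}$ with deterministic integer coefficients bounded by $n^2$. Assume also that, with probability at least $1-n^{-c}$, we have $|X_l-\lambda_l|\le L^{O(1)}\sigma_l$ for all $l\le r$. Then $\dtv(X,X+U)\le n^{-c'}$ for some constant $c'>0$.
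\end{thm}

\subsection{Characteristic functions on a cube}
For $f=\sum_T\hat f(T)\prod_{s\in T}\eps_s$ on $\{\pm1\}^R$, define
\[
\tn f^2=\sum_Tp^{|T|}\hat f(T)^2 .
\]
The hypercontractive inequality \cite[Chapter~9]{OD} gives $\norm f_p\le\tn f$. By Minkowski's inequality it extends to functions with values in a Euclidean space. Hence
\begin{equation}\label{eq:hyper}
\P\big[|f|>e\tn f\big]\le e^{-p},\qquad\text{and}\qquad\tn f\le p^{(\deg f)/2}\norm f_2 .
\end{equation}
Let $\partial_sf=f|_{\eps_s=1}-f|_{\eps_s=-1}$, and let $\partial_S=\prod_{s\in S}\partial_s$. Write $\mathrm e(y)=e^{2\pi iy}$.

Let $\Ff$ be a family of ordered $D$-tuples. We say that $S,S'\in\Ff$ \emph{mix} if, for some nonempty $I\subsetneq[D]$, the tuple that agrees with $S$ on $I$ and with $S'$ off $I$ also belongs to $\Ff$.

\begin{lemma}\label{lem:fourier}
Let $|R|\le dn$, and let $X_1,\dots,X_r$ be real functions on $\{\pm1\}^R$ of degree at most $2r$. Suppose that
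\begin{enumerate}
\item[(H1)] $\tn{X_l-\lambda_l}^2\le Kq^l$ for all $l\le r$.
\end{enumerate}
Suppose also that for each large $k$ there is a family $\Ff$ of $\lceil q^k/K\rceil$ ordered $D$-tuples of distinct elements of $R$ such that
\begin{enumerate}
\item[(H2)] $\partial_SX_l$ is the constant $\one_{l=k}$ whenever $S\in\Ff$ and $l\le k+\ell$;
\item[(H3)] for nonempty $I\subsetneq[D]$, at most $Kq^{w(D-|I|-1)}$ members of $\Ff$ have prescribed entries in the positions $I$;
\item[(H4)] each member of $\Ff$ mixes with at most $Kq^{k-w}$ members.
\end{enumerate}
Then $|\E\,\mathrm e(\theta\cdot X)|\le e^{-L^4}$ for every $\theta\in[-\frac12,\frac12]^r$ with $\max_l\theta_l^2q^l\ge n^{1/100}$.
\end{lemma}

\begin{proof}
\emph{Step 1: choosing a length.}
Let $k$ maximize $\theta_l^2q^lK^{10l/\ell}$ over $l\le r$. Replacing $\theta$ by $-\theta$ if necessary, assume that $\vartheta=\theta_k$ is positive, and put $V=\vartheta^2q^k$. Then $\theta_l^2q^l\le K^{3D}V$ for all $l$, and $\theta_l^2q^l\le K^{-10}V$ for $l>k+\ell$. In particular $V\ge n^{1/200}$, so $k$ is large. Let $\Ff$ be its family.

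Write $f=\sum_l\theta_l(X_l-\lambda_l)=f_0+f_1$, where $f_0$ contains the terms with $l\le k+\ell$. By (H1),
\begin{equation}\label{eq:f01}
\tn{f_0}^2\le BV,\qquad\tn{f_1}^2\le K^{-8}V.
\end{equation}

\emph{Step 2: decoupling.}
Suppose that we have chosen disjoint sets $R_1,\dots,R_D\subseteq R$, with union $R_*$, and a set $\mathcal S\subseteq R_1\times\dots\times R_D$. Collect the monomials of $f_0$ whose index set meets $R_*$ in exactly a member of $\mathcal S$ into
\[
f_{\rm main}=\sum_{S\in\mathcal S}c_S\prod_{s\in S}\frac{\eps_s}2 .
\]
Here $c_S$ is a function of the coordinates outside $R_*$. It is the average of $\partial_Sf_0$ over the coordinates in $R_*\setminus S$. By (H2), $c_S=\vartheta$ for $S\in\mathcal S\cap\Ff$. Let $f_{\rm err}$ consist of the monomials of $f-f_{\rm main}$ whose index set meets every $R_i$.

For $s\in R_1\cup\dots\cup R_{D-1}$, let $\eps_s'$ be an independent copy of $\eps_s$, and let $\xi_s=(\eps_s-\eps_s')/2$. For $s\in R_D$ put
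\[
y_s=\sum_{S=(s_1,\dots,s_{D-1},s)\in\mathcal S}c_S\,\xi_{s_1}\cdots\xi_{s_{D-1}}.
\]
In Steps 3 and 4 we make the choices so that
\begin{equation}\label{eq:goal}
\tn{f_{\rm err}}\le K^{-2}\qquad\text{and}\qquad\P\Big[\sum_{s\in R_D}\sin^2(\pi y_s)<\sqrt K\Big]\le n^2e^{-p}.
\end{equation}
We show here that \eqref{eq:goal} is enough.

Let $\delta_if$ be $f$ minus its value when the coordinates in $R_i$ are replaced by their copies. Applying Cauchy--Schwarz $D-1$ times gives
\[
|\E\,\mathrm e(f)|^{2^{D-1}}\le\E\,\mathrm e(\delta_1\cdots\delta_{D-1}f)=\E\,\mathrm e\Big(f_2+\sum_{s\in R_D}\frac{y_s\eps_s}2+\mathcal E\Big).
\]
Here $f_2$ does not depend on the coordinates in $R_D$, and $\mathcal E=\delta_1\cdots\delta_{D-1}f_{\rm err}$. We have $\norm{\mathcal E}_p\le2^DK^{-2}\le1/K$.

Let $\Phi$ be the Taylor polynomial of $\mathrm e(\cdot)$ of degree $p/2-1$, evaluated at $\mathcal E$. Then $\norm{\mathrm e(\mathcal E)-\Phi}_2\le(2\pi/K)^{p/2}\le e^{-p}$, so $\norm\Phi_2\le2$. As a function on the cube, $\Phi$ has degree at most $rp$.

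Condition on all variables except those in $R_D$. The function
\[
\mathrm e\Big(\sum_s y_s\eps_s/2\Big)=\prod_s\big(\cos\pi y_s+i\eps_s\sin\pi y_s\big)
\]
has total squared Fourier mass in degrees at most $rp$ bounded by
\[
e^{rp}\prod_s\big(\cos^2\pi y_s+e^{-1}\sin^2\pi y_s\big)\le\exp\Big(rp-\frac12\sum_s\sin^2\pi y_s\Big).
\]
Outside the exceptional event in \eqref{eq:goal}, this is at most $e^{-2p}$, and only these degrees correlate with $\Phi$. The exceptional event contributes at most $2ne^{-p/2}$, by Cauchy--Schwarz. Altogether $|\E\,\mathrm e(f)|^{2^{D-1}}\le e^{-p/3}$. Since $p=4^D$, this gives $|\E\,\mathrm e(f)|\le e^{-L^4}$.

\emph{Step 3: the case $\vartheta>B^{-20}$.}
Let $m=\lceil K/\vartheta^2\rceil\le B^{41}$. Choose $S^1,\dots,S^m$ independently and uniformly from $\Ff$. Let $\mathcal S$ be the set of these tuples, and let $R_i$ be the set of their $i$th entries. By (H3), a uniform member of $\Ff$ has prescribed entries on a nonempty $I\subsetneq[D]$ with probability at most $K^2q^{-w(|I|+1)}$. In particular, all $mD$ entries are distinct with probability $1-o(1)$. The estimates below are restricted to this event.

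Fix $T\subseteq R$ with $|T|\le2r$. Suppose that $T$ meets every $R_i$, but $T\cap R_*$ is not one of the chosen tuples. Then there are $t_1,\dots,t_D\in T$ and indices $a_1,\dots,a_D$, not all equal, such that $t_i$ is the $i$th entry of $S^{a_i}$. We sum over the number $b$ of distinct indices and find that this has probability at most
\[
(2rD)^D\sum_{b\ge2}m^bK^{2b}q^{-w(D+b)}\le q^{-k-w}.
\]
The probability that $T$ contains one of the chosen tuples is at most $(2r)^Dm/|\Ff|\le K^3/V$. By \eqref{eq:f01},
\[
\E\tn{f_{\rm err}}^2\le q^{-k-w}\cdot4BV+(K^3/V)\cdot K^{-8}V\le2K^{-5}.
\]
Fix a choice with distinct entries and $\tn{f_{\rm err}}\le K^{-2}$.

The $m$ variables $y_s$ are now independent. Each is $\pm\vartheta$ with probability $2^{1-D}$, and is zero otherwise. By Chernoff's bound, at least $m2^{-D}$ of them are nonzero, except with probability $e^{-p}$. Since $\sin^2\pi\vartheta\ge4\vartheta^2$, we obtain \eqref{eq:goal}.

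\emph{Step 4: the case $\vartheta\le B^{-20}$.}
Put $F=K/\vartheta^2$, and define $\rho$ by $\rho^D|\Ff|=F$. Then $K^2/2\le V\rho^D\le K^2$. It follows that $\rho\le B^{-2}$ and $q^w\rho\ge1$. Independently for each element of $R$, place it in $R_i$ with probability $\rho$ for each $i$, and in none of these sets otherwise. Let $\mathcal S=R_1\times\dots\times R_D$ and $\Ff'=\Ff\cap\mathcal S$.

A set of size at most $2r$ meets every $R_i$ with probability at most $(2r\rho)^D$. It has more than $D$ elements in $R_*$ with probability at most $(2rD\rho)^{D+1}$. Thus \eqref{eq:f01} gives
\[
\E\tn{f_{\rm main}}^2\le BK^3,\qquad\E\tn{f_{\rm err}}^2=O(K^{-5}+\rho BK^3)=O(K^{-5}).
\]

We have $\E|\Ff'|=F$. Two members of $\Ff'$ can share an element only in the same position. By (H3), the expected number of ordered pairs in $\Ff'$ that agree exactly on a given nonempty $I\subsetneq[D]$ is at most
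\[
FKq^{-w}(q^w\rho)^{D-|I|}\le FKq^{-w}q^k\rho^D\le K^2q^{-w}F^2.
\]
By (H4), the same bound holds for disjoint pairs that mix. So the expected number of ordered pairs that intersect or mix is at most $F+K^3q^{-w}F^2\le B^{-40}F^2$. This also bounds the variance of $|\Ff'|$. We may therefore fix the sets $R_i$ so that
\[
\tn{f_{\rm err}}\le K^{-2},\qquad\tn{f_{\rm main}}\le B,\qquad F/2\le|\Ff'|\le2F,
\]
and so that at most $B^{-36}F^2$ ordered pairs in $\Ff'$ mix.

Let $N$ be the indicator of $\Ff'$, viewed as a tensor on $\mathcal S$. For nonempty $I\subsetneq[D]$, let $N_I$ be the matrix obtained by using the positions in $I$ as the row index and the others as the column index. Each nonzero term of $\tr(N_IN_I^{\mathsf T})^2$ is determined by a mixing pair. Hence
\begin{equation}\label{eq:op}
\norm{N_I}_{\rm op}\le B^{-9}\sqrt F .
\end{equation}
The tensor $\mathbf c=(c_S)$ satisfies $\tn{\mathbf c}\le\tn{f_{\rm main}}$, because $p\ge4$. By \eqref{eq:hyper}, its Euclidean norm $|\mathbf c|$ is at most $eB$, except with probability $e^{-p}$. Fix the coordinates outside $R_*$ so that this holds.

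Define the vector $z=(z_s)_{s\in R_D}$ in the same way as $y$, with $N$ in place of $\mathbf c$. Then
\[
\E\langle y,z\rangle=2^{1-D}\vartheta|\Ff'|\ge2^{-D}\sqrt{KF}.
\]
To bound the variance, regard $y$ and $z$ as multilinear forms in the independent signs $\eps_s,\eps'_s$. This replaces $\mathbf c$ and $N$ by their tensor products $\tilde{\mathbf c}$ and $\tilde N$ with $D-1$ copies of $(\frac12,-\frac12)$, which increases none of the norms above.

Expand $\langle y,z\rangle$, and group the terms by the set $I\subseteq[D-1]$ of positions in which the two multi-indices differ. The empty set gives the mean. For other $I$, the coefficients are entries of $\tilde{\mathbf c}_I\tilde N_I^{\mathsf T}$, and each monomial arises from at most $2^D$ entries. That group therefore has $L^2$ norm at most $2^{D/2}|\mathbf c|\,\norm{N_I}_{\rm op}$. By \eqref{eq:op}, the standard deviation of $\langle y,z\rangle$ is at most $4^DeB^{-8}\sqrt F$.

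We also have $\E|y|^2\le|\mathbf c|^2$, $\E|z|^2\le2F$, and $\E z_s^2\le\norm{N_{\{D\}}}_{\rm op}^2$. The polynomials $y$, $z$ and $\langle y,z\rangle$ have degree at most $2D$. By \eqref{eq:hyper}, except with probability $O(ne^{-p})$,
\[
\langle y,z\rangle\ge2K^{0.4}\sqrt F,\qquad|y|\le B^2,\qquad|z|\le K^{0.1}\sqrt F,\qquad\max_s|z_s|\le B^{-8}\sqrt F .
\]
The coordinates with $|y_s|>1/2$ contribute at most $2|y|^2\max_s|z_s|\le\sqrt F$ to $\langle y,z\rangle$. By Cauchy--Schwarz, the other coordinates satisfy $\sum y_s^2\ge K^{0.6}$. For these coordinates $\sin^2\pi y_s\ge4y_s^2$, and \eqref{eq:goal} follows.
\end{proof}

\subsection{A random cube of switchings}
Let $R$ contain each switch independently with probability $\rho_0=\exp(-L^{0.55})$. Identify $\eps\in\{\pm1\}^R$ with the graph $G_x$ for $x=\{s\in R:\eps_s=-1\}$. Given $(M,\Pi,R)$, each $X_l$ is then a function on this cube.

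Both $P_l$ and $C_l$ are sums of indicators, one for each cyclic sequence of $l$ oriented edges of $M$ up to rotation and reversal. Such an indicator depends only on the switches that contain a half-edge of the sequence. So $X_l$ has degree at most $2r$, even as a function of all the switches.

\begin{lemma}\label{lem:cube}
Under the assumptions of Theorem~\ref{thm:smooth}, the hypotheses of Lemma~\ref{lem:fourier} hold with probability at least $1-n^{-c}$ over $(M,\Pi,R)$.
\end{lemma}

\begin{proof}
\emph{Verifying \textup{(H1)}.}
Let $J=\lceil L^{0.56}\rceil$. Write $X_l-\lambda_l=g+g'$, where $g$ is the part of degree at most $J$. By \eqref{eq:inv}, the law of this function is unchanged if the switches outside $R$ are frozen at uniformly random states instead of being off.

A set of at most $2r$ switches has $j$ elements in $R$ with probability at most $(2r\rho_0)^j$. Also $|X_l-\lambda_l|\le e^{O(L^{1.1})}$ for every graph. Parseval's identity on the cube of all switches gives
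\[
\E\tn{g'}^2\le e^{O(L^{1.1})}\sum_{j>J}(2rp\rho_0)^j\le n^{-3}.
\]
So $\tn{g'}\le1/n$, except with probability $1/n$.

By \eqref{eq:inv} again, a uniform point of the cube has the law of $G$. By Markov's inequality, with probability $1-n^{-c}$ the bound $|X_l-\lambda_l|\le L^{O(1)}\sigma_l$ holds on all but a fraction $n^{-c}$ of the cube. The same is then true of $g$.

On the other hand, Bonami's inequality $\norm g_4^4\le9^J\norm g_2^4$ and the Paley--Zygmund inequality show that $|g|\ge\norm g_2/2$ on a fraction at least $9^{-J-1}=n^{-o(1)}$ of the cube. Hence $\norm g_2\le L^{O(1)}\sigma_l$. Since $p^J=e^{O(L^{0.66})}$, this proves (H1).

\emph{Constructing $\Ff$.}
Fix a large $k$. For a $k$-cycle $\gamma$ of $G$, let $\mathcal N$ be the subgraph of $\widehat G$ induced by the vertices within distance $4\ell$ of $\gamma$. Call $\gamma$ \emph{isolated} if it is the only cycle in $\mathcal N$ and each of its half-edges lies in a switch.

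Conditionally on $\gamma\subseteq G$, exploring $\mathcal N$ exposes $O(k(2d)^{4\ell})=O(kn^{1/4})$ edges. So $\gamma$ fails to be isolated with probability $O(k^2n^{-1/2})$. By Lemma~\ref{lem:counts}(a) and Proposition~\ref{prop:moments}(a), there are at least $\lambda_k/2$ isolated $k$-cycles with probability $1-n^{-c}$.

In a graph with only one cycle, at most two non-backtracking walks have given endpoints and a given length. Let $v$ be within distance one of an isolated cycle in $\widehat G$, and let $u$ be any vertex. We apply this fact to the last $\min(m,\ell)$ steps of a walk, and obtain
\begin{equation}\label{eq:paths}
\#\{\text{non-backtracking walks of length $m$ from $u$ to $v$ in $G$}\}\le4q^{(m-\ell)_+}.
\end{equation}

Give each isolated $k$-cycle $\gamma$ a root and a direction. For $i\in[D]$, let $v_i$ be its vertex in position $\lfloor iw\rfloor$. Let $s_i$ be the switch containing the half-edge by which $\gamma$ leaves $v_i$. Since $\gamma$ is isolated, its $2k$ half-edges lie in distinct switches. \emph{Select} $\gamma$ if, among these switches, exactly $s_1,\dots,s_D$ belong to $R$.

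Given $(M,\Pi)$, each isolated cycle is selected with probability at least $\rho_0^D/2=e^{-O(L^{0.65})}$. The expected number selected is thus at least $2\lceil q^k/K\rceil$. Two selections are independent unless the cycles are within distance one. By \eqref{eq:paths}, each cycle has at most $O(kq^{(k-\ell)_+})\le n^{-c}q^k$ such neighbors. By Chebyshev's inequality, at least $\lceil q^k/K\rceil$ cycles are selected with probability $1-n^{-c}$. Keep exactly this many, and let $\Ff$ consist of their tuples $S=(s_1,\dots,s_D)$. The next step shows in particular that these tuples are distinct.

\emph{Verifying \textup{(H2)}.}
Let $\gamma$ be selected. Let $\gamma'$ be a geodesic of some $G_x$, of length $l\le k+\ell$, that uses a half-edge of every $s_i$. We claim that $\gamma'=\gamma$. This is clear if the lift of $\gamma'$ stays in $\mathcal N$, whose only geodesic is $\gamma$.

Otherwise, note that the lift visits an endpoint of each edge $s_i$ of $\widehat G$. Cut it into $D$ pieces, at one such visit for each $i$. A piece that stays in $\mathcal N$ covers an arc of $\gamma$ between two different $v_i$, so it has at least $w-1$ edges of $M$. A piece that leaves $\mathcal N$ has at least $8\ell$ edges, of which at least $2\ell$ belong to $M$. There is at least one piece of the second kind. Hence
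\[
l\ge(D-1)(w-1)+2\ell>k+\ell,
\]
which is a contradiction.

It follows that $\partial_S$ annihilates every indicator in $P_l$ or $C_l$, for $l\le k+\ell$, except that of $\gamma$. Turning on any $s_i$ breaks $\gamma$, so this last indicator is $\prod_i(1+\eps_{s_i})/2$. Thus $\partial_SP_l=\partial_SC_l=\one_{l=k}$. If $j<l-\ell$, then $j<k$ and $\partial_SC_j=0$. So (H2) holds for both kinds of $X$.

\emph{Verifying \textup{(H3)}.}
Prescribing $s_i$ leaves two choices for $v_i$. The vertices $v_i$ with $i\in I$ cut the cycle into $|I|$ arcs. An arc that spans $b$ of the $D$ intervals has a known length, at most $bw+1$. By \eqref{eq:paths}, it can be chosen in at most $4q^{w(b-2)_+}$ ways. The numbers $b-1$ sum to $D-|I|\ge1$, so the numbers $(b-2)_+$ sum to at most $D-|I|-1$. The total is at most $8^Dq^{w(D-|I|-1)}$.

\emph{Verifying \textup{(H4)}.}
Suppose that $S$ and $S'$ mix through $I$. Choose $i\in I$ with $i+1\notin I$, indices being taken modulo $D$. The vertex $v'_{i+1}$ of $S'$ is then within distance $w+3$ of $v_i$ in $\widehat G$. Since $2d\le q^3$, there are $O(Dq^{3w})$ choices for $i$ and $v_{i+1}'$. By \eqref{eq:paths}, each leaves at most $4q^{(k-\ell)_+}\le4q^{k-4w}$ choices for $S'$.

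A union bound over $l$ and $k$ completes the proof.
\end{proof}

\subsection{Finalizing the proof of Theorem~\ref{thm:smooth}}
\begin{proof}
Let $\nu$ be the law of $X$ at a uniform point of the cube. By \eqref{eq:inv}, the law of $X(G)$ is the average of $\nu$ over $(M,\Pi,R)$. By convexity and Lemma~\ref{lem:cube}, it is enough to treat a cube that satisfies the hypotheses of Lemma~\ref{lem:fourier}.

Fix $k$ and put $b=n^{1/200}/\sigma_k$. We claim that $\norm{\nabla_k\nu}_1=O(b)$. We may assume that $b\le1/4$. Fix a smooth function $\psi$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Let $\eta$ be the function on $\ZZ e_k$ whose Fourier transform on $[-\frac12,\frac12]$ is $\psi(\theta_k/b)$. Then $\norm{\nabla_k\eta}_1=O(b)$.

The Fourier transform of $\nu-\nu*\eta$ vanishes for $|\theta_k|\le b$. Elsewhere it is $O(e^{-L^4})$, by Lemma~\ref{lem:fourier}. So $\nu-\nu*\eta$ is uniformly $O(e^{-L^4})$. The support of $\nabla_k\nu$ has $e^{O(L^{2.2})}$ points, and summing over it gives
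\[
\norm{\nabla_k\nu}_1\le\norm{\nu*\nabla_k\eta}_1+e^{-L^4/2}=O(b).
\]
Since $0\le U_k\le3\sigma_kn^{-1/100}$, adding $U$ changes $\nu$ by $O(rn^{-1/200})$ in total variation.
\end{proof}

\section{The threshold for cycles}\label{sec:cycles}

We now pass from geodesics to cycles. Write $\mathbf C=(C_1,\dots,C_r)$ and $Y=(Y_1,\dots,Y_r)$.

\begin{thm}\label{thm:cycles}
Fix $d\ge3$ and one of the three models, and let $r=r(n)$ be arbitrary.
\begin{enumerate}
\item[(i)] We have
\[
\dtv(\mathbf C,Y)=\erf\bigg(\frac{\sqrt{(d-2)\,r^3q^{r+1}}}{8dn}\bigg)+o(1).
\]
\item[(ii)] If $rq^r=o(n^2)$, then $\mathbf C$ is within $o(1)$ in total variation of a vector of independent Poisson variables with means
\[
\lambda_k^*=\lambda_k\Big(1-\frac{(d-2)k^2}{2dn}\Big).
\]
\item[(iii)] If $\liminf rq^r/n^2>0$, then the total variation distance from the law of $\mathbf C$ to the set of all product measures is bounded away from zero for large $n$. If $rq^r/n^2\to\infty$, this distance tends to one.
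\end{enumerate}
\end{thm}

We derive the theorem from a description of the law of $\mathbf C$ that stays valid through both transitions. Let $h=\lfloor0.1\log_qn\rfloor$, and call $k$ \emph{long} if $n^{1.9}\le q^k\le n^2$. For long $k$ define
\begin{equation}\label{eq:delta}
\Delta_k(x)=b_k+\sum_{j\le h}\Big\lfloor\frac{(d-2)\,jq^{k-j}}{dn}\Big\rfloor x_j,\qquad b_k=\frac{(d-2)q^k}{4dn}\big(k-2h+O(1)\big).
\end{equation}
Here $b_k$ is a deterministic integer, specified in the proof of Lemma~\ref{lem:nonsimple}. For $q^k<n^{1.9}$ put $\Delta_k=0$.

\begin{prop}\label{prop:structure}
If $q^r\le n^2$, then $\dtv(\mathbf C,\,Y-\Delta(Y))\le n^{-c}$ in each of the three models.
\end{prop}

\subsection{Geodesics that are not cycles}
\begin{lemma}\label{lem:nonsimple}
In the pairing and permutation models, with probability at least $1-n^{-c}$,
\[
|P_k-C_k-\Delta_k(\mathbf C)|\le\sigma_kn^{-1/30}\qquad\text{for all $k$ with }q^k\le n^2 .
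\]
\end{lemma}

\begin{proof}
Call a random variable \emph{small} if its expected absolute value is at most $L^{O(1)}\sigma_kn^{-1/20}$. By Markov's inequality, small terms can be ignored. If $q^k<n^{1.9}$, then $P_k-C_k$ is small by Lemma~\ref{lem:counts}(a). Let $k$ be long, and note that $q^k/n\le\sigma_k$.

\emph{Step 1: discarding atypical supports.}
The number of geodesics whose support has excess at least two is small. A core of excess one is a theta graph, a figure eight or a barbell. It consists of at most three \emph{branches}, meaning paths between vertices of degree at least three. By Lemma~\ref{lem:counts}(b), with probability $1-n^{-c}$ no such core in $G$ has at most $3h$ edges. We work on this event.

A larger core of excess one has a branch longer than $h$, which a geodesic of length $k$ can traverse only $O(1)$ times. Between traversals the geodesic moves in a graph whose components have at most one cycle each. There it is determined, up to two choices, by its endpoints and its length. So the core supports at most $L^{O(1)}$ geodesics of length $k$. By Lemma~\ref{lem:counts}(b), the contribution of cores with between $3h$ and $k-h$ edges is small. It remains to count the geodesics whose support has excess one and at least $k-h$ edges. Such a geodesic traverses each branch longer than $h$ exactly once.

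\emph{Step 2: descriptions.}
We say that a $j$-cycle $\gamma$ \emph{describes} a geodesic, with parameters $u\ge j$ and $t\ge0$, if the geodesic makes $u$ consecutive steps around $\gamma$ and then closes up in one of two ways:
\begin{itemize}
\item if $t=0$, it follows an ear of $\gamma$;
\item if $t\ge1$, which requires $j\mid u$, it leaves $\gamma$ along a simple path of length $t$ (the \emph{stem}), follows an ear with both ends at the tip of the stem, and returns along the stem.
\end{itemize}
The ear has length $m=k-u-2t$, and the support has $k-(u-j+t)$ edges. We therefore require $u-j+t\le h$.

There are $2j$ choices for the start and direction of the run around $\gamma$, and we divide by two because geodesics are unoriented. If $j\nmid u$, there are $(q-1)^2$ choices for the two end half-edges of the ear. If $j\mid u$ and $t=0$, there are $(q-1)(q-2)$. If $t\ge1$, there are $(q-1)q^{t-1}$ potential stems and $q(q-1)$ choices at the tip. A potential stem fails to be a simple path leaving $\gamma$ with probability $O(L^2/n)$.

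By Lemma~\ref{lem:counts}(c), conditionally on $\gamma\subseteq G$, the expected number of geodesics that $\gamma$ describes with parameters $(u,t)$ is
\begin{equation}\label{eq:desc}
j\,\kappa(u,t)\frac{q^{k-u-1}}{dn}\big(1+O(L^4/n+q^{-m})\big).
\end{equation}
If $j\nmid u$, then $\kappa(u,t)=(q-1)^2\one_{t=0}$. If $j\mid u$, then $\kappa(u,0)=(q-1)(q-2)$ and $\kappa(u,t)=(q-1)^2q^{-t}$ for $t\ge1$. In both cases $\sum_t\kappa(u,t)=(q-1)^2$, and so
\begin{equation}\label{eq:sum}
\sum_{u-j+t\le h}\kappa(u,t)\,q^{-u-1}=(d-2)\,q^{-j}\big(1+O(hq^{-h})\big).
\end{equation}

\emph{Step 3: supports with a cycle $\gamma$ of length $j\le h$.}
Such a support consists of $\gamma$, possibly a stem, and an ear. The stem is traversed at least twice, so its length is at most $h$. The ear then has length at least $k-3h>h$, and it is traversed once. Every other cycle of the support contains the ear. So $\gamma$ is the only short cycle in the support, and it describes the geodesic.

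On the event of Step 1, all potential stems of length at most $h$ are simple paths leaving $\gamma$. Since $q^m\ge n^{1.6}$, Lemma~\ref{lem:counts}(c) lets us replace each number of ears by $q^{m-1}/(dn)$. Conditionally on $\gamma$ and the stem, the relative error is $O(n^{-0.3})$ in mean. Summed over all choices, these errors are small. By \eqref{eq:sum}, the number of geodesics of this kind is
\[
\sum_{j\le h}\frac{(d-2)\,jq^{k-j}}{dn}\,C_j,
\]
up to a small error. Rounding the coefficients down is a further small change.

\emph{Step 4: supports of girth greater than $h$.}
Let $\Xi$ be the number of the remaining geodesics. In a figure eight or a barbell, each of the two cycles is traversed once. In a theta graph, the multiplicities of the three branches have an even sum, and none exceeds the sum of the other two. Two repeated branches would form a cycle of length at most $h$. The multiplicities are therefore $2,1,1$.

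In all three cases the geodesic is described by exactly two cycles, of lengths $j$ and $k-j-2t$. Conversely, every description with $h<j<k-2t-h$ and $u-j+t\le h$ gives a geodesic counted by $\Xi$. Multiply \eqref{eq:desc} by $\E C_j=(q^j/2j)(1+O(q^{-h}))$, sum over these parameters, and divide by two. The terms $q^{-m}$ contribute at most $L^{O(1)}q^{k-h}/n$. Using \eqref{eq:sum} and the geometric decay of $\kappa$ in $t$, we obtain
\[
\E\,\Xi=\frac{(d-2)q^k}{4dn}\big(k-2h+O(1)\big).
\]
We define $b_k=\lfloor\E\,\Xi\rfloor$.

It remains to bound the variance. The variable $\Xi$ is a sum, with bounded weights, of the indicators that given cores appear in $G$. Vertex-disjoint pairs of cores contribute at most $O(k^2/n)(\E\,\Xi)^2$. If two cores meet, their union is a core of some excess $i\ge1$. It has at most $3i$ branches, so it arises from at most $64^i$ pairs.

If $i=1$, the two cores are equal. If $i=2$, their intersection is nonempty and has excess zero. It then contains a cycle, so the union has at most $2k-h$ edges. Lemma~\ref{lem:counts}(b) now gives
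\[
\mathbf{Var}\,\Xi\le L^{O(1)}\Big(\frac{q^k}n+\frac{q^{2k-h}}{n^2}+\frac{q^{2k}}{n^3}\Big)\le L^{O(1)}q^kn^{-1/10}.
\]
Thus $\Xi-b_k$ is small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
Let $X=\mathbf C+\Delta(\mathbf C)$. By Lemma~\ref{lem:nonsimple} and Proposition~\ref{prop:moments}(a), this vector satisfies the assumptions of Theorem~\ref{thm:smooth}. So $\dtv(X,X+U)\le n^{-c}$. Conditioning on $G$ and using Lemma~\ref{lem:nonsimple} again,
\[
\dtv(X+U,P+U)\le n^{-c}+rn^{1/100-1/30}.
\]
Proposition~\ref{prop:stein} now gives $\dtv(X,Y)\le n^{-c}$. The map $x\mapsto x+\Delta(x)$ fixes the first $h$ coordinates, so its inverse is $x\mapsto x-\Delta(x)$. This proves the claim in the pairing and permutation models. The uniform model follows by conditioning on the first two coordinates.
\end{proof}

\subsection{Finalizing the proof of Theorem~\ref{thm:cycles}}
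\begin{proof}
The distances in (i) and (iii) are nondecreasing in $r$, and $rq^r/n^2\to\infty$ for $r=\lfloor2\log_qn\rfloor$. We may therefore assume that $q^r\le n^2$, and replace $\mathbf C$ by $Y-\Delta(Y)$.

Put $W_h=\sum_{j\le h}jq^{-j}(Y_j-\lambda_j)$. As $n\to\infty$, this converges in $L^2$ to a variable $W$. The law of $W$ is infinitely divisible with infinite L\'evy measure, so it has no atoms. By \eqref{eq:delta}, uniformly in long $k$,
\begin{equation}\label{eq:shift}
\Delta_k(Y)=\frac{(d-2)q^k}{dn}\Big(\frac k4+\beta_k+W_h+o_{\P}(1)\Big),
\end{equation}
where the $\beta_k$ are deterministic and bounded.

Adding independent uniform variables on $[-\frac12,\frac12]$ to coordinates of two integer vectors does not change their total variation distance. By Stirling's formula, a $\mathrm{Poi}(\lambda)$ variable perturbed in this way is within $O(\lambda^{-1/2})$ of $N(\lambda,\lambda)$ in total variation. So we may treat all long coordinates as Gaussian, at a cost of $o(1)$.

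(i) Condition on $Y_1,\dots,Y_h$. The two vectors then differ by a deterministic shift, and so
\[
\dtv(\mathbf C,Y)=\E\,\erf\big(a/\sqrt8\big)+o(1),\qquad a^2=\sum_{k\le r\text{ long}}\frac{\Delta_k(Y)^2}{\lambda_k}.
\]
By \eqref{eq:shift},
\[
a^2=(1+o_\P(1))\frac{(d-2)^2}{8d^2n^2}\sum_{k\le r\text{ long}}k^3q^k=(1+o_\P(1))\frac{(d-2)\,r^3q^{r+1}}{8d^2n^2}+o_\P(1).
\]
This proves (i).

(ii) For $k$ that is not long, changing the mean from $\lambda_k$ to $\lambda_k^*$ costs $O(k^2\sqrt{\lambda_k}/n)$ in total variation. These costs sum to $o(1)$. For long $k$, condition as before. By \eqref{eq:shift}, the means $\lambda_k-\Delta_k(Y)$ and $\lambda_k^*$ differ by $O_\P(q^k/n)$, uniformly in $k$. The ratio of the variances is $1+O(L^2/n)$. The sum of the squared standardized differences of the means is $O_\P(rq^r/n^2)$, which tends to zero in probability.

(iii) Under either assumption $r$ is long. Passing to a subsequence, we may assume that $(d-2)q^r/(dn\sqrt{\lambda_r})$ converges to some $\tau\in(0,\infty]$. Here $\tau=\infty$ if $rq^r/n^2\to\infty$.

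The variable $W_h$ is a function of the first $h$ coordinates of $Y-\Delta(Y)$. By \eqref{eq:shift}, there is an affine function $W'$ of the $r$th coordinate such that
\[
(W_h,W')\longrightarrow(W,\,W+Z/\tau)\quad\text{in law},
\]
where $Z$ is standard normal and independent of $W$. The two limiting variables have positive covariance. Under any product measure the same two functions are independent. So the distance cannot tend to zero along the subsequence.

If $\tau=\infty$, fix $m$ and divide the line into $m$ intervals of equal mass under the law of $W$. Let $E_i$ be the event that both functions lie in the $i$th interval. Each $E_i$ has probability $1/m+o(1)$. Under a product measure, $E_i$ has probability $a_ia_i'$ with $\sum a_i=\sum a_i'=1$. One minus the distance is therefore at most
\[
\sum_i\min(1/m,\,a_ia_i')+o(1)\le\sum_i\sqrt{a_ia_i'/m}+o(1)\le m^{-1/2}+o(1).
\]
Since $m$ is arbitrary, the distance tends to one.
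\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:counts}]
Suppose that $j=O(L^2)$ edges are involved in total. Given some of them, any further compatible edge is present with probability $(1+O(j/n))/(dn)$ in the pairing model, and $(1+O(j/n))/n$ in the permutation model. There are $n^k(1+O(k^2/n))$ sequences of $k$ distinct vertices. A rooted, directed cycle through such a sequence can be labeled in $(dq)^k$ ways in the first model. In the second, the labelings are the $2k\lambda_k$ cyclically reduced words; see \cite[Appendix]{DJPP}. This gives $\E C_k$.

(a) We use the exposure argument of Broder and Shamir \cite{BS}. A non-backtracking walk is specified by its first half-edge and by one of $q$ choices at each later step. Expose its edges in order. At each step, the probability of exposing a new edge that ends at a visited vertex is $O(k/n)$. A support of excess at least $i$ needs $i+1$ such steps. The expected count is thus $O(nq^k(k^2/n)^{i+1})$.

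(b) A core of excess $i$ is obtained from a cycle by adding $i$ paths. Each starts at an existing vertex and stops when it first reaches a vertex already seen. The expected number of cycles of length $j$ is $O(q^j)$. Given the part already built, the expected number of such paths of length $m$ is $O(k^2q^m/n)$. There are at most $k^i$ ways to choose the lengths.

(c) The inner vertices of an ear can be chosen in $n^{m-1}(1+O(L^4/n))$ ways. In the pairing model there are $(dq)^{m-1}$ labelings. In the permutation model the labelings are the reduced words of length $m$ with given first and last letters. There are $q^{m-1}/d+O(1)$ of these, because the transfer matrix is symmetric, has eigenvalue $q$ on constants, and has all other eigenvalues equal to $\pm1$. This gives $\E Z$.

For the second moment, condition on one ear and count the others. Any other ear shares its first and last edges with the given one, and makes some number $i\ge1$ of excursions away from it. Each excursion is specified by its end half-edges and its length in $L^{O(1)}$ ways, and is itself an ear of the graph built so far. By the first-moment formula, the expected number of ears with $i\ge2$ is at most
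\[
\sum_{i\ge2}q^m(L^{O(1)}/n)^i=L^{O(1)}z/n.
\]
If $i=1$, the second ear shares exactly the first $s\ge1$ and the last $s'\ge1$ edges. There are $(q-1)^2$ choices for the end half-edges of its excursion, which has length $m-s-s'$. The expected number of these ears is at most
\[
\big(1+O(L^4/n)\big)(q-1)^2\sum_{s,s'\ge1}q^{-s-s'}z+O(m^2/n)=z\big(1+O(L^4/n)\big).
\]
Hence $\E Z^2\le\E Z\,\big(1+z+L^{O(1)}z/n\big)$. With the formula for $\E Z$, this gives the stated bound.
\end{proof}

\begin{thebibliography}{CGTV}
\bibitem[AT]{AT} R.~Arratia and S.~Tavar\'e, The cycle structure of random permutations, \emph{Ann. Probab.} 20 (1992).
\bibitem[Bar]{Bar} A.~D. Barbour, Stein's method and Poisson process convergence, \emph{J. Appl. Probab.} 25A (1988).
\bibitem[Ber]{Ber} R.~Berkowitz, A local limit theorem for cliques in $G(n,p)$, arXiv:1811.03527.
\bibitem[Bol]{Bol} B.~Bollob\'as, A probabilistic proof of an asymptotic formula for the number of labelled regular graphs, \emph{European J. Combin.} 1 (1980).
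\bibitem[BS]{BS} A.~Broder and E.~Shamir, On the second eigenvalue of random regular graphs, \emph{Proc. 28th FOCS} (1987).
\bibitem[BZ]{BZ} C.~Bordenave and Y.~Zhu, A second eigenvalue lower bound for the directed configuration model, arXiv:2611.07104.
\bibitem[CGTV]{CGTV} C.-F. Chen, J.~Garza-Vargas, J.~A. Tropp and R.~van Handel, A new approach to strong convergence, arXiv:2405.16026.
\bibitem[DJPP]{DJPP} I.~Dumitriu, T.~Johnson, S.~Pal and E.~Paquette, Functional limit theorems for random regular graphs, \emph{Probab. Theory Related Fields} 156 (2013); arXiv:1109.4094.
\bibitem[DS]{DS} B.~Dozier and J.~Sapir, Simple vs non-simple loops on random regular graphs, arXiv:2209.11218.
\bibitem[Fri]{Fri} J.~Friedman, A proof of Alon's second eigenvalue conjecture and related problems, \emph{Mem. Amer. Math. Soc.} 195 (2008).
\bibitem[Gar]{Gar} H.~Garmo, The asymptotic distribution of long cycles in random regular graphs, \emph{Random Structures Algorithms} 15 (1999).
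\bibitem[HHW]{HHW} Y.~He, J.~Huang and X.~Wang, Bulk universality of random regular graphs, arXiv:2610.08127.
\bibitem[HMY]{HMY} J.~Huang, T.~McKenzie and H.-T. Yau, Ramanujan property and edge universality of random regular graphs, arXiv:2412.20263.
\bibitem[Joh]{Joh} T.~Johnson, Exchangeable pairs, switchings, and random regular graphs, \emph{Electron. J. Combin.} 22 (2015), P1.33.
\bibitem[JP]{JP} T.~Johnson and S.~Pal, Cycles and eigenvalues of sequentially growing random regular graphs, \emph{Ann. Probab.} 42 (2014).
\bibitem[Lee]{Lee} J.~Lee, Mesoscopic eigenvalue statistics for random regular graphs: a case study, arXiv:2611.09215.
\bibitem[MWW]{MWW} B.~D. McKay, N.~C. Wormald and B.~Wysocka, Short cycles in random regular graphs, \emph{Electron. J. Combin.} 11 (2004), R66.
\bibitem[OAI]{OAI} OpenAI, GOE bulk universality for fixed-degree random regular graphs, preprint (2026), github.com/openai/math.
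\bibitem[OD]{OD} R.~O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.
\bibitem[RR]{RR} A.~R\"ollin and N.~Ross, Local limit theorems via Landau--Kolmogorov inequalities, \emph{Bernoulli} 21 (2015).
\bibitem[SS]{SS} A.~Sah and M.~Sawhney, Local limit theorems for subgraph counts, \emph{J. Lond. Math. Soc.} 105 (2022).
\bibitem[Wor]{Wor} N.~C. Wormald, The asymptotic distribution of short cycles in random regular graphs, \emph{J. Combin. Theory Ser. B} 31 (1981).
\end{thebibliography}

\end{document}
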